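# Microscopic and Macroscopic Stress in Warm Solids under Gravitational and Rotational Loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the atomistic stress matches continuum mechanics only when its velocity-dependent part is retained. We prove this for bonded solids with free surfaces and body forces. (i) At every temperature, and without convexity, the smooth-particle Irving-Kirkwood stress of a single snapshot converges to the Cauchy stress derived from the free energy. The exceptional snapshots have exponentially small probability. The force-only stress converges to the Cauchy stress plus $\rho T$ times the unit tensor. (ii) For a large warm crystal of radius $L$ rotating at frequency $\omega$, we derive the linear-elastic stress profile. Its relative error is $O(T+\omega^2L^2)$, apart from a term exponentially small in $1/T$, even when the kinetic stress far exceeds the centrifugal one.

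## I. Introduction

Irving and Kirkwood's stress [1] has a potential part and a kinetic part. Zhou [2] argued in 2003 that only the first represents mechanical stress. Subramaniyan and Sun [3] found that heated solids need both. Hoover, Hoover, and Lutsko [4] then tested two inhomogeneous systems, a fluid under gravity and a rotating Hooke's-law disk. Their simulations matched the continuum solutions when the kinetic part was included. Admal and Tadmor [5] later gave a unified derivation of the common stress formulas from the balance laws.

The balance laws fix only the divergence of the stress. Agreement with elasticity theory requires more: the measured tensor must obey the *constitutive law* at each point of a loaded body. For fluids the relation between virial and thermodynamic pressure has long been understood rigorously [6]. For solids the stress has been identified in one-dimensional chains [7], for convex scalar models [8], and at zero temperature [9]. In two or more dimensions, rotational invariance makes the energy of a crystal nonconvex, and two lines of work come closest.

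Kotecký and Luckhaus [10], followed by Cicalese, Gloria, and Ruf [11], proved that at every temperature the *deformation* concentrates on minimizers of a quasiconvex free energy. They do not differentiate that free energy or identify the stress. The local limit theorem in [10] covers observables that grow more slowly than the energy, which excludes the virial. Adams, Buchholz, Kotecký, and Müller [12] proved smoothness and local convexity properties of the free energy for homogeneously strained periodic crystals, at low temperature and small strain.

Here we identify the local stress at all temperatures and strains, with free surfaces and body forces. To our knowledge this has not been done before. Section II defines the model and the averages. Section III proves the general stress law, which includes gravity. Section IV turns the rotating-disk comparison of [4] into a theorem with an error bound. Section V gives our conclusions, and the Appendix proves four lemmas.

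## II. Smooth-Particle Averages in a Bonded Solid

The particle mass and Boltzmann's constant are unity. Take a Bravais lattice of number density $\rho_0$ in $d\ge2$ dimensions. Divide its primitive cells periodically into simplices whose vertices are lattice sites.

The body has size $L=1/\epsilon$, and its shape is a bounded Lipschitz domain $D$. In units of $L$ the sites are $X_i$. The body $D_\epsilon$ is the union of the simplices meeting $D$, and has $N$ vertices. Particle $i$ is at $r_i$. We put $y_i=\epsilon r_i$ and let $y(X)$ be the piecewise-affine interpolant, so that $\nabla y$ is the deformation gradient of each simplex. The potential energy is $H=\epsilon^{-d}E_\epsilon$, where

$$
E_\epsilon(y)=\int_{D_\epsilon}V(\nabla y)\,dX+G_\epsilon(y),\qquad
G_\epsilon(y)=\epsilon^d\Big[\sum_iU(y_i)+\frac{\kappa N}2|\bar y|^2\Big].
$$

Here $U$ is the external potential, and $\kappa\ge0$ tethers the center of mass $\bar y$. We make two assumptions.

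**(A1)** $c|F|^2-C\le V(F)\le C(1+|F|^2)$, and $V(F)-\frac M2|F|^2$ is concave.

**(A2)** $U$ is $C^1$ with $|\nabla U(z)|\le C(1+|z|)$, and $E_\epsilon(y)\ge c\|y\|^2_{H^1(D_\epsilon)}-C$ for small $\epsilon$.

The function $V$ may vary periodically from simplex to simplex. On simplices meeting $\partial D$ it may be arbitrary, subject to (A1). Let $DV$ be its derivative, or a supergradient at a cusp. Then

$$
V(F+A)\le V(F)+DV(F):A+\tfrac M2|A|^2,\qquad |DV(F)|\le C(1+|F|).\tag{1}
$$

Multiwell energies are allowed. So is the triangular spring lattice of [4], with unit bond vectors $e_1,e_2,e_3$:

$$
V_{\rm Hooke}(F)=\frac1{\sqrt3}\sum_{k=1}^3(|Fe_k|-1)^2 .
$$

Positions have the distribution $Z^{-1}e^{-H/T}\prod dr_i$. The components of the comoving momenta $p_i$ are independent centered Gaussians of variance $T$. Two choices of $U$ are of particular interest.

- **Gravity.** Take $U(z)=gz_d+\operatorname{dist}(z,\text{container})^2$ with a bounded convex container, and $\kappa=0$. Then (A2) holds for every $g$.
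- **Rotation** at frequency $\omega=\Omega/L$. Take $U(z)=-\frac12\Omega^2|z_\perp|^2$ and $\kappa=1$, with $z_\perp$ normal to the axis and $p_i$ measured in the corotating frame. Poincaré's inequality gives (A2) for small $\Omega$. The center of mass decouples, so the tether does not affect the internal state.

We use a smooth-particle weight [13] whose range is a fixed, arbitrarily small, fraction of $L$. Its value at particle $i$ has the form $\epsilon^d\psi(y_i)$. We allow any $\psi$ that is bounded and has two bounded continuous derivatives, as Lucy's weight does. The Irving-Kirkwood stress is $\sigma_\psi=\sigma^\Phi_\psi+\sigma_\psi^K$, where

$$
\sigma^\Phi_\psi=\int_{D_\epsilon}\psi(y)\,DV(\nabla y)\nabla y^t\,dX,\qquad
\sigma^K_\psi=-\epsilon^d\sum_i\psi(y_i)\,p_i\otimes p_i .
$$

For springs, $\sigma^\Phi_\psi$ is the usual weighted sum of bond virials, which is Zhou's force-only stress. Placing each virial at the particles or along the bond changes it by at most a constant times

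$$
\int_{D_\epsilon}\min\{1,\epsilon(1+|\nabla y|)\}\,(1+|\nabla y|)^2\,dX.\tag{2}
$$

Lemma 3 below shows that this quantity vanishes in the limit.

For the macroscopic description, let $Q_n$ be a block of $n^d$ primitive cells, in lattice units. Integrating over displacements $u$ that vanish on its boundary, define

$$
f_n(F)=-\frac T{|Q_n|}\ln\int e^{-\frac1T\int_{Q_n}V(F+\nabla u)}du,\qquad W=\lim_{n\to\infty}f_n .
$$

A deformation $v\in H^1(D)$ has free energy

$$
E(v)=\int_DW(\nabla v)\,dX+G(v),\qquad G(v)=\rho_0\int_DU(v)\,dX+\frac{\kappa\rho_0|D|}2|\bar v|^2 .
$$

Its weighted stress and density are

$$
\Sigma_\psi[v]=\int_D\psi(v)\,DW(\nabla v)\nabla v^t\,dX,\qquad \rho_\psi[v]=\rho_0\int_D\psi(v)\,dX .
$$

When $v$ is invertible and preserves orientation, $\Sigma_\psi$ is the $\psi$-average of the Cauchy stress $DW(F)F^t/\det F$.

## III. Gravitational Equilibration and the General Stress Law

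We call an event *negligible* if its probability is at most $e^{-bN}$, for some $b>0$ and all large $N$. Unmarked norms are those of $L^2(D)$.

**Theorem 1.** *Assume (A1) and (A2), and let $T>0$ be arbitrary.*

*(a) $W$ is differentiable. $DW$ is Lipschitz, with a constant depending only on $M$ and $d$.*

*(b) Fix $t>0$ and finitely many weights $\psi$. Outside a negligible event there is a minimizer $v$ of $E$ with $\|y-v\|<t$ such that, for each weight,*

$$
\big|\sigma_\psi-\Sigma_\psi[v]\big|<t,\qquad
\big|\sigma^\Phi_\psi-\Sigma_\psi[v]-T\rho_\psi[v]\,I\big|<t .
$$

Neither the minimizer nor the local equilibrium phase has to be unique.

For large $K$ the event $\mathcal B=\{\|y\|^2_{H^1(D_\epsilon)}\le K\}$ has negligible complement (Appendix A). We fix such a $K$ and write $\mathcal B(v,\delta)=\mathcal B\cap\{\|y-v\|<\delta\}$. For a continuous matrix field $A(X)$, a superscript $A$ means that $\nabla y$ is replaced by $\nabla y+A$ inside $V$, and $\nabla v$ by $\nabla v+A$ inside $W$.

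The proof uses three lemmas. The first two are variants of results in [10], adapted to our surfaces, loads, and imposed field $A$.

**Lemma 1.** *The $f_n$ converge locally uniformly. The limit $W$ is quasiconvex, and $W-\frac M2|F|^2$ is concave. Moreover $\limsup_{\epsilon\to0}(-T\epsilon^d\ln Z)\le\inf E$.*

**Lemma 2.** *Given $v\in H^1(D)$, $A$, and $t>0$, there is $\delta>0$ such that for small $\epsilon$*

$$
\int_{\mathcal B(v,\delta)}e^{-H^A/T}dr\le\exp\big[-\epsilon^{-d}(E^A(v)-t)/T\big].
$$

**Lemma 3.** *For each $t>0$ there is $\lambda$ such that the event $\int_{|\nabla y|>\lambda}|\nabla y|^2dX>t$ is negligible.*

We now prove Theorem 1 in four steps.

**Step 1: the free energy has a derivative.** This argument is due to Ball, Kirchheim, and Kristensen [14]. Let $S$ be a supergradient of $W$ at $F$. Then

$$
\Delta(A)=W(F+A)-W(F)-S:A\le\tfrac M2|A|^2 .
$$

Quasiconvexity implies convexity in each column. Splitting $A$ into its column matrices $A_k$, we get

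$$
0=\Delta(0)\le2^{-d}\sum_{\pm}\Delta(\pm A_1\pm\dots\pm A_d).
$$

Bound every term from above except $\Delta(A)$. This gives

$$
-(2^d-1)\tfrac M2|A|^2\le W(F+A)-W(F)-S:A\le\tfrac M2|A|^2,\tag{3}
$$

which proves (a).

**Step 2: the forces obey the constitutive law.** Let $v$ minimize $E$, let $A$ be continuous, and let $t>0$. We claim that for small $\delta$ the inequality

$$
\Big|\int_{D_\epsilon}DV(\nabla y):A-\int_DDW(\nabla v):A\Big|\le t\tag{4}
$$

fails only on a negligible part of $\mathcal B(v,\delta)$.

Denote the second integral by $\Gamma$, and consider the part where the first is below $\Gamma-t$. For $s>0$, (1) and (3) give

$$
E_\epsilon(y)\ge E_\epsilon^{sA}(y)-s(\Gamma-t)-Cs^2,\qquad E^{sA}(v)\ge E(v)+s\Gamma-Cs^2 .
$$

Choose $s$ with $2Cs^2\le st/2$. Apply Lemma 2 to $sA$ with tolerance $st/4$, and bound $Z$ by Lemma 1. The probability is then at most $\exp[-\epsilon^{-d}(st/4-o(1))/T]$. Replacing $A$ by $-A$ treats the other sign.

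The field $A$ need not be a gradient. This is why (4) determines the whole tensor, and not just its divergence.

**Step 3: the thermal term.** The virial is a product of $DV(\nabla y)$ and $\nabla y^t$, two factors that converge only weakly. We now compute their correlation.

Fix a minimizer $v$, a constant matrix $B$, and $t>0$. Take $\lambda$ from Lemma 3. Let $\tilde v$ be smooth on $\mathbb R^d$, and put $q=\min(1,|y-\tilde v|)$. Let $\mathcal N$ be the part of $\mathcal B(v,\delta)$ on which $\int_{|\nabla y|>\lambda}|\nabla y|^2\le t$. Choose $\tilde v$ close to $v$ in $H^1(D)$, then $\delta$ small, then $\epsilon$ small. On $\mathcal N$ we then have

$$
\int_{D_\epsilon}(1+|\nabla y|^2+|\nabla\tilde v|^2)\,q\,dX+\Big(\epsilon^d\sum_iq(X_i)^2\Big)^{1/2}\le 2t .\tag{5}
$$

Indeed, large gradients contribute at most $t$. The other terms are small because $q\le1$, $q$ is small in $L^2$, and $|\nabla v|^2$ is a fixed integrable function.

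Let $\theta$ be a smooth compactly supported vector field with $\theta(z)=z$ for $|z|\le1$. Set

$$
\Theta(X,z)=\psi(z)\,B\,\theta(z-\tilde v(X)).
$$

At $z=y(X)$, with constants independent of $\tilde v$,

$$
\Theta=O(q),\qquad \partial_z\Theta=\psi(y)B+O(q),\qquad \partial_X\Theta=-\psi(\tilde v)B\nabla\tilde v+O(q|\nabla\tilde v|).\tag{6}
$$

For small $|s|$ the map $y_i\mapsto y_i+s\Theta(X_i,y_i)$ is a diffeomorphism. Call its Jacobian $\mathcal J$, and let $\Theta_y$ interpolate the values $\Theta(X_i,y_i)$. On $\mathcal N$, (1) and (5) give

$$
E_\epsilon(y+s\Theta_y)-T\epsilon^d\ln\mathcal J\le E_\epsilon(y)+s\mathcal A+C|s|t+C's^2,
$$

$$
\mathcal A=\int_{D_\epsilon}DV(\nabla y):\nabla\Theta_y-T\epsilon^d\sum_i\operatorname{tr}\partial_z\Theta(X_i,y_i).
$$

The term $C|s|t$ bounds the change in $G_\epsilon$. Only $C'$ depends on $\tilde v$.

Apply the map to $\mathcal N\cap\{\mathcal A<-2Ct\}$ with small $s>0$. The image has probability at most one. Hence the original set has probability at most $\exp[-\epsilon^{-d}(Cst-C's^2)/T]$, and is negligible. Taking $s<0$ does the same for $\mathcal A>2Ct$.

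Now replace $\nabla\Theta_y$ in $\mathcal A$ by $\partial_X\Theta+\partial_z\Theta\,\nabla y$. By Taylor's theorem the error is at most a $\tilde v$-dependent constant times (2). A second use of Lemma 3, with a smaller tolerance, makes this error less than $t$ outside a negligible event. Inserting (6) and using (5), we obtain

$$
\sigma^\Phi_\psi:B=\int_{D_\epsilon}DV(\nabla y):\psi(\tilde v)B\nabla\tilde v\;+\;T\rho_\psi[v]\operatorname{tr}B+O(t).
$$

Apply (4) with $A=\psi(\tilde v)B\nabla\tilde v$, decreasing $\delta$ if necessary. If $\tilde v$ was chosen close enough to $v$, the integral equals $\Sigma_\psi[v]:B+O(t)$. Letting $B$ run through a basis gives

$$
\sigma_\psi^\Phi=\Sigma_\psi[v]+T\rho_\psi[v]I+O(t).
$$

Given the positions, $\sigma^K_\psi$ is an average of independent Gaussian products with bounded weights. Bernstein's inequality gives $\sigma^K_\psi=-T\rho_\psi[v]I+O(t)$ outside a negligible event. The two thermal terms cancel.

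**Step 4: covering.** If $E(v)>\inf E$, Lemmas 1 and 2 with $A=0$ make some $\mathcal B(v,\delta)$ negligible. If $v$ is a minimizer, Step 3 applies on some $\mathcal B(v,\delta)$ with $\delta<t$. The ball $\|v\|^2_{H^1(D)}\le K$ is compact in $L^2(D)$, so finitely many such sets cover $\mathcal B$. In particular, minimizers exist. Since $t$ was arbitrary, (b) follows. ∎

We note two consequences.

**Force balance.** Let $\sigma$ and $\rho$ be the spatial measures whose $\psi$-averages are $\Sigma_\psi[v]$ and $\rho_\psi[v]$. Vary $E$ in the direction $\varphi(v)$, where $\varphi$ is a test vector field. This gives

$$
\nabla\cdot\sigma=\rho\,(\nabla U+\kappa\bar v).
$$

Inside the gravitational container the right side is the weight $\rho g$, directed along $z_d$. The force-only limit violates this equation by $T\nabla\rho$. That distribution is never zero, because the body has finite positive mass. So the force-only stress fails at *every* positive temperature.

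**Springs alone cannot carry compression.** For purely central forces, $V$ and $W$ are also invariant under reflections. For a unit vector $n$, the function $s\mapsto W((I-s\,n\otimes n)F)$ is convex and takes equal values at $s=0$ and $s=2$. Its initial slope is therefore nonpositive:

$$
n\cdot DW(F)F^t\,n\ge0 .
$$

This is a thermal version of the tension-field property of membranes [15]. In true equilibrium a bare spring lattice relieves any compression by folding. To describe an ordinary elastic solid, some term must distinguish a triangle from its mirror image.

## IV. Rotational Equilibration of a Warm Crystal

We now take the triangular lattice, the rotational potential, and a smooth domain $D$ with centroid at the origin. All interior triangles have the same $V$, which satisfies (A1) and the following.

**(A3)** $V(RF)=V(F)$ for rotations $R$, $V(I)=0$, $V$ is $C^4$ near $I$, and $V(F)\ge a\operatorname{dist}^2(F,SO(2))$ for some $a>0$.

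An example is $V=V_{\rm Hooke}+P$. Here $P\ge0$ is any smooth, compactly supported, rotation-invariant function that vanishes for $\det F\ge0$ and is positive at reflections. The forces are then exactly the spring forces of [4] as long as no triangle is turned over.

Put $\mathbb C=D^2V(I)$. This tensor is positive definite on symmetric matrices and annihilates antisymmetric ones. Let $\sigma_1=\mathbb C\nabla u_1$ solve the *cold, linear* problem

$$
\nabla\cdot\sigma_1=-\rho_0X\ \text{ in }D,\qquad \sigma_1n=0\ \text{ on }\partial D .
$$

**Theorem 2.** *There are positive $c,C,T_0,\Omega_0$, depending only on $D$ and the interactions, with the following property. Let $0<T<T_0$ and $0\le\Omega<\Omega_0$, and fix a weight $\psi$. Outside a negligible event there is a rotation $R$ such that*

$$
\Big|\sigma_\psi-\Omega^2\!\int_D\psi(RX)\,R\sigma_1(X)R^t\,dX\Big|\le C\|\psi\|_{C^1}\Big[\Omega^2(T+\Omega^2)+e^{-c/T}\Big].
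$$

For the spring lattice both Lamé constants equal $\sqrt3/4$. On the unit disk, $u_1=\rho_0(5-2|X|^2)X/(12\sqrt3)$, and $R$ drops out by symmetry. In lattice units the comparison field is then

$$
\sigma_{rr}=\frac{\rho_0\omega^2}{12}(5L^2-5r^2),\qquad \sigma_{\theta\theta}=\frac{\rho_0\omega^2}{12}(5L^2-3r^2).
$$

These are the profiles used in [4].

No relation between $T$ and $\Omega$ is assumed. Suppose $e^{-c/T}/T\le\Omega^2\ll T$. Then each of $\sigma^\Phi_\psi$ and $\sigma_\psi^K$ is larger than the elastic stress by a factor of order $T/\Omega^2$. Their sum still reproduces it with relative error $O(T)$.

The proof uses the rigidity theorem of Friesecke, James, and Müller [16]. On a bounded Lipschitz domain, each $v\in H^1$ admits a rotation $R$ with

$$
\|\nabla v-R\|\le C\|\operatorname{dist}(\nabla v,SO(2))\| .
$$

The constant is scale invariant and is uniform over uniformly bi-Lipschitz images of the domain.

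We also need one more lemma. From now on $\iota$ denotes a quantity $Ce^{-c/T}$. In this section and in Lemma 4, constants are independent of $T$ and $\Omega$.

**Lemma 4.** *For small $T$ there are a symmetric matrix $F_T=I+O(T)$ and a number $W_*$ such that, for all $F$ and $B$,*

$$
W(F)\ge W_*+c\operatorname{dist}^2(F,SO(2)F_T),\qquad W(F_T)\le W_*+\iota,\tag{7}
$$

$$
|DW(F_T+B)-\mathbb CB|\le C(T+|B|)|B|+\iota .\tag{8}
$$

**Proof of Theorem 2.** By Theorem 1 it suffices to estimate $\Sigma_\psi[v]$ for an arbitrary minimizer $v$. Since $\Omega<1=\kappa$, we have $\bar v=0$.

Apply rigidity on the domain $F_TD$, together with (7). After rotating $v$, the displacement $u=v-F_TX$ satisfies $c\|\nabla u\|^2\le\int_D(W(\nabla v)-W_*)$. The inequality $E(v)\le E(F_TX)$ then gives

$$
c\|\nabla u\|^2\le\iota+C\Omega^2(\|u\|+\|u\|^2).
$$

By Poincaré's inequality,

$$
\|u\|_{H^1}\le C\Omega^2+\iota,\qquad \|v-X\|_{H^1}\le C(T+\Omega^2).
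$$

Write $S=DW(\nabla v)=\mathbb C\nabla u+\mathcal R$. By (8) and the Lipschitz bound on $DW$,

$$
\|\mathcal R\|_{L^1}\le C\Omega^2(T+\Omega^2)+\iota,\qquad \|S\|\le C\Omega^2+\iota .
$$

Given a $C^1$ matrix field $A$, let $\varphi$ solve the linear traction problem

$$
\int_D\mathbb C\nabla\varphi:\nabla\zeta=\int_D\mathbb CA:\nabla\zeta\qquad\text{for all }\zeta\in H^1 .
$$

It is solvable because $\mathbb CA$ is symmetric. With rigid motions projected out, elliptic regularity gives $\|\varphi\|_{C^1}\le C\|A\|_{C^1}$.

Take $\zeta=u$, and use the Euler-Lagrange equation $\int S:\nabla\varphi=\rho_0\Omega^2\int v\cdot\varphi$. Then take $\zeta=u_1$, and use the equation for $\sigma_1$. The results are

$$
\int S:A=\rho_0\Omega^2\int v\cdot\varphi+\int\mathcal R:(A-\nabla\varphi),\qquad
\int\sigma_1:A=\rho_0\int X\cdot\varphi .
$$

Subtracting,

$$
\Big|\int(S-\Omega^2\sigma_1):A\Big|\le\|A\|_{C^1}\big[C\Omega^2(T+\Omega^2)+\iota\big].
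$$

Choose $A=\psi(X)B$. Finally,

$$
\Big|\Sigma_\psi[v]-\int\psi(X)S\Big|\le C\|\psi\|_{C^1}\|S\|\,\|v-X\|_{H^1},
$$

which is of the same order. Undoing the rotation completes the proof. ∎

## V. Conclusion

In a bonded solid the smooth-particle Irving-Kirkwood tensor converges to the continuum Cauchy stress at every temperature. The forces alone carry an extra tension $\rho T$, produced by the correlation between a bond's force and its own thermal extension. The kinetic term removes exactly this amount. For the rotating crystal the cancellation leaves the cold linear-elastic profile, with a controlled error.

The results assume permanent bonds and energies of quadratic growth. They do not cover fracture, plastic flow, or the fluid example of [4]. The limit $N\to\infty$ is taken at fixed $T$, $\Omega$, and weight, and we do not estimate how large $N$ must be.

## VI. Appendix

Constants in parts A–D may depend on $T$.

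### A. Elementary bounds

Since $D$ is Lipschitz, the Poincaré and Sobolev inequalities hold on $D_\epsilon$ uniformly in $\epsilon$. On $\mathcal B$ it follows that

$$
|G_\epsilon(y)-G(v)|\le C\|y-v\|+o(1).
$$

Let $\Lambda$ be a proper subset of the particles, and let $D_\Lambda$ be the union of the simplices touching it. Integrate successively along a spanning forest rooted at the other particles. This gives

$$
\int\exp\Big[-\alpha\epsilon^{-d}\!\int_{D_\Lambda}|\nabla y|^2\Big]dr_\Lambda\le(C\alpha^{-d/2})^{|\Lambda|}.\tag{9}
$$

Restricting each particle to a unit-volume ball about its site gives $Z\ge e^{-CN}$. Combine this with (A2) and (9), treating one root particle with the $L^2$ term. We find $Z\le e^{CN}$, and that $\mathcal B$ has negligible complement for large $K$.

The same two bounds in a clamped block give $|f_n(F)|\le C(1+|F|^2)$. With Jensen's inequality they also give

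$$
\Big\langle\int_{Q_n}|\nabla u|^2\Big\rangle\le C|Q_n|(1+|F|^2).\tag{10}
$$

Integrals of log-convex functions are log-convex, so $f_n-\frac M2|F|^2$ is concave. Hence the $f_n$ are locally Lipschitz, uniformly in $n$.

### B. Proof of Lemma 1

For any trial density $\pi$ we have $-T\ln Z\le\langle H+T\ln\pi\rangle_\pi$. Let $v$ be smooth. Tile the interior of $D$ with blocks of side $n$, and set $r_i=v(X_i)/\epsilon+u_i$.

Inside each block, draw $u$ independently from the clamped Gibbs distribution whose $F$ is $\nabla v$ at the block's center. Draw every other $u_i$ uniformly from a unit-volume ball, which contributes no entropy. These latter displacements affect a fraction $O(1/n)$ of the simplices. By (1), (10), and the Schwarz inequality, they cost $O(n^{-1/2})$ per unit volume. Therefore

$$
\limsup_{\epsilon\to0}(-T\epsilon^d\ln Z)\le\int_Df_n(\nabla v)+G(v)+Cn^{-1/2}.\tag{11}
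$$

Apply the same construction to a large clamped block, with $v=FX+\varphi$ and $\varphi$ smooth and compactly supported. It gives

$$
\limsup_{m\to\infty}f_m(F)\le\frac1{|Q_1|}\int_{Q_1}f_n(F+\nabla\varphi)+Cn^{-1/2}.
$$

The choice $\varphi=0$ shows that $f_n$ converges. General $\varphi$ then gives quasiconvexity. The concavity property passes to the limit. Finally let $n\to\infty$ in (11), and use the density of smooth $v$ in $H^1$. ∎

### C. Proof of Lemma 2

Fix an integer $J$ and a length $\eta$. Let $m$ be a multiple of $J$ with $m\epsilon\to\eta$. Consider $J$ grids of blocks of side $m$, shifted from one another by $m/J$ steps along the main diagonal.

The *collar* of a grid is the region within $m/(3J)$ steps of its walls. Each point lies in at most $d$ collars. So for every $y\in\mathcal B$, some grid satisfies

$$
\int_{D\cap\,\rm collar}(|\nabla y|^2+|\nabla v|^2)\le C/J .
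$$

It suffices to bound the integral over the configurations assigned to one grid.

Keep the blocks $Q$ whose closures lie in $D$. Let $\ell_Q$ be the affine map with the same mean and the same mean gradient $F_Q$ as $v$ on $Q$. Write

$$
y=\ell_Q+g_Q+u_Q .
$$

Here $g_Q$ minimizes $\int_Q|\nabla g|^2$ among piecewise-affine functions equal to $y-\ell_Q$ on $\partial Q$. Thus $u_Q$ vanishes on $\partial Q$, and $g_Q$ depends only on the wall particles.

Compare $g_Q$ with the interpolant of $\chi(y-\ell_Q)$. The cutoff $\chi$ equals one on the walls, is supported well inside the collar, and satisfies $|\nabla\chi|\le CJ/\eta$. Poincaré's inequality for $v-\ell_Q$ gives

$$
\sum_Q\int_Q|\nabla g_Q|^2\le C\Big[\frac1J+\frac{J^2\delta^2}{\eta^2}+J^2\sum_Q\int_Q|\nabla v-F_Q|^2\Big]=:\gamma^2 .
$$

We make $\gamma$ small by choosing $J$ large, then $\eta$ small, then $\delta$ small.

Let $A_Q$ be the value of $A$ at the center of $Q$. Let $D'$ be the rest of $D_\epsilon$, which has volume $O(\eta)$. By (A1) and (1), on the configurations considered,

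$$
E^A_\epsilon(y)\ge\sum_Q\int_QV(F_Q+A_Q+\nabla u_Q)+c\int_{D'}|\nabla y|^2+G(v)-C(\gamma+\eta+\delta+\operatorname{osc}_\eta A)-o(1).
$$

Here $\operatorname{osc}_\eta A$ is the largest oscillation of $A$ on a block. Now integrate in three stages.

1. With the wall particles fixed, the passage to $u_Q$ is a translation. Each block contributes at most $\exp[-\epsilon^{-d}|Q|f_m(F_Q+A_Q)/T]$.
2. The particles outside the blocks contribute at most $e^{C\eta N}$, by (9).
3. There are $O(\epsilon^{1-d})$ wall particles. On $\mathcal B$ each lies in a ball of radius polynomial in $1/\epsilon$, so they contribute $e^{o(N)}$.

As $\epsilon\to0$, $f_m\to W$ locally uniformly. As $\eta\to0$, the sum $\sum_Q|Q|W(F_Q+A_Q)$ tends to $\int_DW(\nabla v+A)$, uniformly over grids. This proves the lemma. ∎

Parts B and C apply unchanged to a periodic block with tethered center of mass. With the covering argument of Step 4, they show that its free energy density tends to the infimum of the mean of $W(F+\nabla\varphi)$ over periodic $\varphi$. By quasiconvexity this equals $W(F)$. So $W$ may also be computed with periodic boundaries.

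### D. Proof of Lemma 3

We adapt the Lipschitz truncation of Acerbi and Fusco [17] to the partition function. Let $h_i$ be a large constant times the maximal function of $|\nabla y|$ at $X_i$, taken over balls of radius at least $\epsilon$. On $\mathcal B$, the maximal theorem and the pointwise inequality for Sobolev functions [18] give

$$
|y_i-y_j|\le|X_i-X_j|(h_i+h_j),\qquad \epsilon^d\sum_ih_i^2\le C .
$$

Also $|\nabla y|\le h_i$ on every simplex touching $i$.

Fix a large integer $J$. Since $\sum_k4^k\epsilon^d\,\#\{h_i>2^k\}\le C$, there is $k\in[J,2J)$ such that $\Lambda=\{i:h_i>2^k\}$ obeys

$$
4^k\epsilon^d|\Lambda|\le C/J .
$$

Put $\lambda=4^J$. Every simplex with $|\nabla y|>\lambda$ lies in $D_\Lambda$.

Outside $\Lambda$ the configuration is $2^{k+1}$-Lipschitz. Extend each component to $\Lambda$ by McShane's formula, which uses only $k$ and the particles outside $\Lambda$. Let $y'$ agree with $y$ outside $\Lambda$. On $\Lambda$, let each $r'_i$ range over a unit-volume ball about the extension.

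Then $|\nabla y'|\le C2^k$ on $D_\Lambda$, so $\int_{D_\Lambda}V(\nabla y')\le C/J$. Both $y$ and $y'$ are bounded in $H^1$, and hence in a Lebesgue space of exponent above two. They differ on a volume $O(1/J)$. So $G_\epsilon(y)-G_\epsilon(y')=o_J(1)$, where $o_J(1)\to0$ as $J\to\infty$. On the event in the lemma we conclude that

$$
E_\epsilon(y)\ge E_\epsilon(y')+\frac{ct}2+\frac c2\int_{D_\Lambda}|\nabla y|^2-o_J(1).
$$

Fix $k$ and $\Lambda$. Integrate over $r_\Lambda$ using (9), average over $r'_\Lambda$, and integrate over the remaining particles. The last two operations give at most $Z$. The probability is therefore at most

$$
C^{|\Lambda|}\exp[-\epsilon^{-d}(ct/2-o_J(1))/T].
$$

The factor $C^{|\Lambda|}$ and the number of pairs $(k,\Lambda)$ are both bounded by $Je^{o_J(1)N}$. A large $J$ completes the proof. ∎

### E. Proof of Lemma 4

Adding a null Lagrangian to restore local convexity is the device of [19] and [12]. We combine it with a convex comparison system. This costs an exponentially small error but needs no renormalization.

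**The comparison energy.** Split $\xi=F-I$ into its conformal and anticonformal parts $\xi_\pm$. Then

$$
2\det\xi=|\xi_+|^2-|\xi_-|^2,\qquad \operatorname{dist}(F,SO(2))\ge|\xi_-| .
$$

Hence

$$
V^\sharp(\xi):=V(I+\xi)+a\det\xi\ge\tfrac a2|\xi|^2 .
$$

For periodic $u$ the mean of $\det(\xi+\nabla u)$ is $\det\xi$. So the free energy of $V^\sharp$ is $W(I+\xi)+a\det\xi$.

Let $\tilde V$ be $\frac a8|\xi|^2$ plus the convex envelope of $V^\sharp-\frac a8|\xi|^2$. The function being enveloped is convex near zero and is at least $\frac{3a}8|\xi|^2$. Its tangent planes near zero therefore lie below it everywhere. Thus $\tilde V\le V^\sharp$, with equality on some ball $|\xi|\le r$.

The envelope is an infimum of averages of translates, so it keeps the upper Hessian bound. Consequently $\frac a4\le D^2\tilde V\le C$. For almost every $\xi$,

$$
D^2\tilde V(\xi)=\mathbb Q+(\text{linear in }\xi)+O(|\xi|^2),\qquad \mathbb Q=\mathbb C+aD^2\!\det .\tag{12}
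$$

**The convex system.** Consider the periodic Gibbs state of $\tilde V(\xi+\nabla u)$ on a block $Q$, with free energy density $\tilde f$. Translation invariance gives $\langle\nabla u\rangle=0$ on each triangle.

We use the Brascamp-Lieb inequalities [20]. Suppose the energy has Hessian at least $\alpha$ in some Euclidean norm. Then $\operatorname{Var}\phi\le(T/\alpha)\langle|d\phi|^2\rangle$ in the dual norm. Also, the absolute central moments of order at least one of a linear function are bounded by those of the corresponding Gaussian.

With the norm $\|\nabla u\|_{L^2(Q)}$, these give on each triangle

$$
\langle|\nabla u|^2\rangle\le CT,\qquad \operatorname{Prob}(|\nabla u|>s)\le Ce^{-cs^2/T}.\tag{13}
$$

Put $\phi=\int_QD\tilde V(\xi+\nabla u):B$ with $|B|=1$. Then

$$
D\tilde f:B=\frac{\langle\phi\rangle}{|Q|},\qquad
D^2\tilde f[B,B]=\frac1{|Q|}\Big\langle\int_QD^2\tilde V[B,B]\Big\rangle-\frac{\operatorname{Var}\phi}{T|Q|}.
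$$

Periodic gradients integrate to zero, so $D^2\tilde V$ may be replaced by $D^2\tilde V-\mathbb Q$ in $d\phi$. This gives $\operatorname{Var}\phi\le CT|Q|(|\xi|^2+T)$. Using (12) and (13), we get

$$
|D\tilde f(0)|\le CT,\qquad |D^2\tilde f(\xi)-\mathbb Q|\le C(T+|\xi|)\quad\text{for }|\xi|\le1 .
$$

For all $\xi$ we have $|D^2\tilde f|\le C$. These bounds pass to the limit $\tilde W$ of $\tilde f$.

**Comparison.** Define $W_1(I+\xi)=\tilde W(\xi)-a\det\xi$. Since $V^\sharp\ge\tilde V$, we have $W\ge W_1$ everywhere. For $|\xi|\le r/2$, Jensen's inequality bounds $W-W_1$ by the mean of $V^\sharp-\tilde V$ in the convex state. By (13) this is at most $\iota$.

A nonnegative function with Lipschitz gradient satisfies $|Df|^2\le Cf$. Applying this to $W-W_1$, we obtain near $I$

$$
0\le W-W_1\le\iota,\qquad |DW-DW_1|\le\iota,\qquad D^2W_1=\mathbb C+O(T+|F-I|).\tag{14}
$$

So $W_1$ is uniformly convex on the symmetric matrices in a fixed ball about $I$, and $DW_1(I)=O(T)$. It has a minimizer $F_T=I+O(T)$ there. Set $W_*=W_1(F_T)$. Polar decomposition and the rotation invariance of $W$ give the lower bound in (7) on a fixed neighborhood of $SO(2)$. The upper bound follows from (14).

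For other $F$, apply rigidity in a clamped block:

$$
\int_QV(F+\nabla u)\ge c|Q|\operatorname{dist}^2(F,SO(2))+c\int_Q|\nabla u|^2 .
$$

With (9), this gives

$$
W(F)\ge c\operatorname{dist}^2(F,SO(2))-\rho_0T\ln T-CT .
$$

Restricting to $|u_i|\le\sqrt T$ gives $W_*\le W(I)\le-\rho_0T\ln T+CT$. For small $T$ these two bounds prove (7) outside that neighborhood.

By (7), $W(F_T)\le\inf W+\iota$. Applying $|Df|^2\le Cf$ to $W-\inf W$ gives $|DW(F_T)|\le\iota$. Integrating the Hessian bound in (14) now proves (8) for small $B$. For $|B|$ bounded away from zero, (8) follows from the Lipschitz bound in Theorem 1(a). ∎
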